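\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\judge}[2]{\lfloor #1\rfloor\;#2}
\newcommand{\type}{\textsc{Type}}
\newcommand{\ATT}{\mathrm{ATT}}
\newcommand{\ITT}{\mathrm{ITT}}
\newcommand{\MLTT}{\mathrm{MLTT}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Coh}{\mathsf{Bar}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\refl}{\mathsf{r}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
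\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Nat}{\mathbf{N}}

\begin{document}

\title[Computation rules are not finitely axiomatisable]{The computation rules of Martin-L\"of type theory cannot be replaced by finitely many computation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that intensional Martin-L\"of type theory is not conservative over any finite system of computation axioms that it validates. We exhibit a sequence of its theorems, expressing the higher associativity of the composition of functions. Every finitely presented theory without judgemental equalities whose rules are derivable in Martin-L\"of type theory proves only finitely many of them. The rules may involve natural numbers, universes, and coherence laws between earlier axioms. In particular, function extensionality, which the known conservativity results for propositional type theories assume, cannot be traded for finitely many intensionally valid principles. The argument uses a weighted version of the polynomial model and a compactness argument in sheaves over a filter product of simplicial sets.
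\end{abstract}

\maketitle

\section{Introduction}

A dependent type theory in the style of Martin-L\"of has two notions of equality. The judgemental one is generated by the computation rules and leaves no trace in proofs. The propositional one is a type, whose terms have to be written down. One may try to dispense with the former, by replacing each computation rule $t\equiv u$ with a \emph{computation axiom}, i.e.\ a term of type $t=u$. The resulting theories are called \emph{objective}, \emph{weak}, \emph{propositional} or \emph{axiomatic}. They have more models, and their type checking takes quadratic time \cite{BB21}. The main question about them is one of \emph{conservativity}: if a statement has a proof that uses computation rules, does it have one that uses axioms only?

Several positive answers are known. Hofmann \cite{Hof95} proved that extensional type theory is conservative over intensional type theory with function extensionality and uniqueness of identity proofs; see also \cite{WST19,KLi25}. Boulier and Winterhalter \cite{BW19} extended this to a propositional theory with the same two principles. Spadetto \cite{Spa25} gave a semantic proof in which uniqueness of identity proofs is replaced by a restriction to \emph{h-elementary} statements, those generated from atomic h-sets. Without such a restriction, Bocquet \cite{Boc20,Boc23} reduced conservativity to acyclicity conditions. All of these treat dependent products together with function extensionality, as do the recent comparisons between type theories and higher categories \cite{Che25,Pet26}. However, the intensional theory, on which Agda and Rocq are based, does not prove function extensionality, and objective type theory does not assume it. These results therefore leave open whether \emph{the intensional theory itself} can be presented by computation axioms.

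There is an evident first difficulty. Judgemental equality is a congruence under $\lambda$, so that the composition of functions is judgementally associative, while the computation axiom for functions only yields associativity at each argument. There is also an evident attempt at a repair: add associativity as an axiom, or versions of the computation axioms that act under $\lambda$, together with some coherence laws between them. The attempt has a precedent, since Curry found finitely many equations that make combinatory logic closed under conversion below $\lambda$ \cite[Section 7.3]{Bar84}. With induction and universes at hand, one may also hope that a single axiom yields infinitely many coherence laws.

\medskip

\noindent\textbf{In this paper} we prove that no such repair exists. We define closed types $\Coh_1,\Coh_2,\dots$, built from one atomic type $o$ by $\Pi$, $\Sigma$ and $=$, stating that the composition on $o\to o$ is coherently associative up to a given level. The intensional theory proves all of them. Now let $\T$ be any theory with computation axioms for $\Pi$, $\Sigma$ and $=$, with finitely many further rules, and with no judgemental equalities. The further rules may be schematic, may bind variables, may introduce type formers, and may refer to one another. We only require that they be derivable in Martin-L\"of type theory with natural numbers and universes. Then \emph{$\T$ fails to prove $\Coh_k$ for all sufficiently large $k$} (Theorem~\ref{main}).

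Thus the computation rules have infinitely many consequences that no finite list of their own propositional consequences implies. The types $\Coh_k$ are h-elementary when $o$ is an h-set, so the result also shows that function extensionality cannot be replaced in \cite{Spa25} by any finite set of intensionally valid rules.

The difficulty is that $\T$ is arbitrary, so its rules cannot be checked one by one in a countermodel. We obtain the countermodels by compactness instead, from a model of the full theory, using the following earlier ideas. Our models are a variant of von Glehn's polynomial model \cite{Gle15,MG18}, in the split form described by Cavallo and H\"ofer \cite{CH26}; twisting Dialectica-like categories by a (co)monad is familiar, see e.g.\ \cite{Hyl02}. Filter products were used to model type theory by Rasekh \cite{Ras25}. The hierarchy of coherences is Stasheff's \cite{Sta63}, and our obstruction is of the kind studied by Cooke \cite{Coo78}. That a structure without equations transfers along equivalences is a principle of Boardman and Vogt \cite{BV73}. The theorem itself is reminiscent of Squier's homological obstruction to finite rewriting systems \cite{Squ87}.

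\medskip

\noindent\textbf{Structure of the paper.} In Section~\ref{sec:recap} we define finite axiomatic theories and recall their semantics. In Section~\ref{sec:bar} we define the types $\Coh_k$ and prove them in the intensional theory. In Section~\ref{sec:poly} we associate a category with attributes to a monoid.

In Section~\ref{sec:obstruction} we construct spaces $X_n$ with an involution that is coherent up to a level growing with $n$, but no further. We show that a model whose type $o\to o$ encodes $X_n$ refutes $\Coh_{n+1}$.

In Section~\ref{sec:model} we pass to a topos in which $n$ is infinitely large. There the involution can be made strict, and it yields a model of Martin-L\"of type theory. In Section~\ref{sec:descent} we show that the interpretation of finitely many rules in this model descends to all large finite $n$, and we deduce the main result.

\subsection{Preliminary conventions and terminology}

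Following \cite{Spa25}, we write $\judge{\gamma}{\mathcal J}$ for a judgement in context $\gamma$, and we use $\equiv$ and $=$ for judgemental and propositional equality. We consider three theories, all with the usual structural rules and an atomic type $o$.
\begin{itemize}
\item $\ATT$ has identity types, dependent products and dependent sums with computation axioms (Section~\ref{sec:rules}). It does not have function extensionality.
\item $\ITT$ has the same type formers with judgemental computation rules.
\item $\MLTT$ extends $\ITT$ by the $\eta$-rules for $\Pi$ and $\Sigma$, by the types $0$, $1$, $2$, $\mathbb N$ with their dependent eliminators and judgemental computation rules, and by a cumulative sequence of Tarski universes judgementally closed under all of these. We also include an axiom stating that $o$ is an h-set. The fragment with $N$ universes is $\MLTT_N$.
\end{itemize}
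Every addition to $\MLTT$ makes the main theorem stronger, and it applies to all theories between $\ITT$ and $\MLTT$.

The metatheory is classical set theory with enough inaccessible cardinals. When we work in a topos we use its extensional internal language, so that $=$ is actual equality, and we suppress canonical isomorphisms. Cohomology has coefficients in $\FF$, and $G=\{1,\tau\}$ is the group of order two.

\section{Recap on axiomatic theories and their semantics}\label{sec:recap}

We use the standard notion of a rule, see \cite{BHL20,Uem23}, in the case without equations.

\begin{defi}[Finite axiomatic theory]
A \textbf{premise list} over a theory is a finite sequence of judgements, each of one of the forms:
\[\judge{x_1:A_1,\dots,x_m:A_m}{X(x_1,\dots,x_m):\type}\]
\[\judge{x_1:A_1,\dots,x_m:A_m}{u(x_1,\dots,x_m):A}\]
where $X$ or $u$ is a fresh metavariable, and where $A_1,\dots,A_m,A$ are types of the theory that may involve the earlier metavariables.

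A \textbf{rule} consists of a premise list and a conclusion $\mathsf c(\dots):\type$ or $\mathsf c(\dots):A$. Here $\mathsf c$ is a new symbol taking all the metavariables as arguments, and $A$ is a type over the premises. A rule applies in every context, and $\mathsf c$ commutes with substitution.

A \textbf{finite axiomatic theory} is obtained from the structural rules by adding finitely many rules, each over the theory formed by the preceding ones.
\end{defi}

Examples are $\ATT$, the objective type theory of \cite{BB21}, and the propositional type theory of \cite{Spa25} with finitely many atoms. One may add natural numbers with computation axioms, finitely many weak Tarski universes, and any finite number of axiom schemes and coherence laws.

\begin{defi}[Finite weakening]
Let $\mathsf S$ be a theory between $\ITT$ and $\MLTT$. A \textbf{finite weakening} of $\mathsf S$ is a finite axiomatic theory $\T$ whose first rules are those of $\ATT$, together with an interpretation $|\cdot|$ of its symbols by expressions of $\mathsf S$, such that:
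\begin{itemize}
\item the translation of every rule of $\T$ is derivable in $\mathsf S$;
\item the three computation axioms of $\ATT$ are sent to reflexivity proofs, and its other symbols to their namesakes.
\end{itemize}
We say that $\mathsf S$ is \textbf{conservative} over $\T$ if a closed type $A$ of $\T$ is inhabited whenever $|A|$ is inhabited in $\mathsf S$.
\end{defi}

A finite weakening of $\MLTT$ is a finite weakening of $\MLTT_N$ for some $N$.

For the semantics we use categories with attributes \cite{Hof97}. These have a category of contexts with a terminal object, a presheaf of types, and display maps $\Gamma.A\to\Gamma$ that are stable under pullback; the terms are the sections of the display maps. An \emph{instance} of a premise list in a context $\Gamma$ assigns to each metavariable a type or a term, as prescribed, in the prescribed extension of $\Gamma$. A \emph{model} of a finite axiomatic theory chooses, for one rule after another, an operation that sends the instances of the premises to types, or to terms of the prescribed type, and commutes with substitution.

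We use three standard facts \cite{Hof97,Uem23}. Derivable judgements are interpreted in every model. A morphism of categories with attributes that preserves the operations preserves these interpretations. If $\T$ is a finite weakening of $\mathsf S$, then every model of $\mathsf S$ carries a model of $\T$.

\section{Coherence statements for the composition of functions}\label{sec:bar}

We work in $\ATT$. Let $\End$ be the type $o\to o$ and let $t\circ t'$ be $\lambda x.\ev(t,\ev(t',x))$. Let $D_m$ be the context $t_0,\dots,t_m:\End$. For $m\geq1$ we have morphisms of contexts $d_0,\dots,d_m:D_m\to D_{m-1}$ given by the \emph{bar formulas}:
\begin{equation}\label{barfaces}
\begin{aligned}
d_0(t_0,\dots,t_m)&:=(t_1,\dots,t_m)\\
d_i(t_0,\dots,t_m)&:=(t_0,\dots,t_{i-1}\circ t_i,\dots,t_m)\qquad(1\leq i\leq m).
\end{aligned}
\end{equation}
The type $\Coh_k$ will say that these are, up to homotopy, the faces of a semisimplicial type truncated at level $k$. For an external $k$ such types can be written down, cf.\ \cite{ACKS23}.

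If $\Delta$ is a non-empty telescope, we write $\Sigma\Delta$ for its iterated dependent sum, and $\langle r\rangle:\Sigma\Delta$ for the tuple formed by $r:\Delta$. By recursion on $m$ we define a context $\Xi_m$, a telescope $\partial_m$, and a type $R_m(r)$ in context $\Xi_m,r:\partial_m$. Both $\Xi_0$ and $\partial_0$ are empty, and $R_0$ is $\End$. Let $m\geq1$.
\begin{itemize}
\item The telescope $\partial_m$, over $\Xi_{m-1}$, has a variable:
\[r_J:R_{|J|-1}\big((r_K)_{\emptyset\neq K\subsetneq J}\big)\]
for each non-empty proper subset $J$ of $\{0,\dots,m\}$, in order of increasing cardinality. Here $J$ is identified monotonically with $\{0,\dots,|J|-1\}$.
\item The context $\Xi_m$ extends $\Xi_{m-1}$ by a variable $\mu_m:\Pi_{t_0,\dots,t_m:\End}\,\Sigma\partial_m$.
\item The type $R_m(r)$ is $\Sigma_{t_0,\dots,t_m:\End}\,(\mu_m\,t_0\cdots t_m=\langle r\rangle)$.
\end{itemize}
Let $Y_m$ be the telescope $r:\partial_m,\ r_{\{0,\dots,m\}}:R_m(r)$. Let $d_i:Y_m\to Y_{m-1}$ select the variables whose index omits $i$. These maps only rename variables, so they satisfy the semisimplicial identities strictly. Let $p_m:Y_m\to D_m$ extract $t_0,\dots,t_m$ from the last variable, by nested $\Sigma$-eliminations with constant motive $\End$.

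\begin{defi}
For $k\geq1$, let $\Xi_k^+$ extend $\Xi_k$ by one variable of type:
\begin{equation}\label{facecondition}
\Pi_{y:Y_m}\ \big(d_i(p_my)\big)_l=\big(p_{m-1}(d_iy)\big)_l
\end{equation}
for each $1\leq m\leq k$, $0\leq i\leq m$ and $0\leq l<m$. The closed type $\Coh_k$ is $\Sigma\Xi_k^+$.
\end{defi}

Informally, $\mu_2$ provides an associator and $\mu_3$ a filler for its pentagon.

\begin{prop}\label{provable}
For every $k$, the type $|\Coh_k|$ is inhabited in $\ITT$.
\end{prop}

\begin{proof}
In $\ITT$ both $(t\circ t')\circ t''$ and $t\circ(t'\circ t'')$ are judgementally equal to $\lambda x.\ev(t,\ev(t',\ev(t'',x)))$. Hence the maps \eqref{barfaces} satisfy the semisimplicial identities judgementally.

By recursion on $m$ we define a term $\mu_m$ and a morphism $s_m:D_m\to Y_m$ such that $d_is_m\equiv s_{m-1}d_i$ and $p_ms_m\equiv\mathrm{id}$. Let $s_0$ be the identity. Let $m\geq1$ and $t:D_m$. For a non-empty proper subset $J$ of $\{0,\dots,m\}$, let $t_J:D_{|J|-1}$ be the corresponding iterated face of $t$, and let $b_J(t)$ be the last component of $s_{|J|-1}(t_J)$. As the earlier $s_j$ commute with faces, the terms $b_J(t)$ form a morphism $b:D_m\to\partial_m$. We put:
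\[\mu_m:=\lambda t_0\dots t_m.\langle b(t)\rangle\qquad\qquad s_m(t):=\big(b(t),\langle t,\refl\langle b(t)\rangle\rangle\big)\]
and the two equations hold by construction.

We are left with \eqref{facecondition}. By $\Sigma$-elimination we may assume that $y$ is $(r,\langle t,e\rangle)$ with $e:\langle b(t)\rangle=\langle r\rangle$, so that $p_my\equiv t$. The right-hand side of \eqref{facecondition} depends only on $r$. By $\Sigma$-elimination it is $f\langle r\rangle$ for some $f:\Sigma\partial_m\to\End$, and then:
\[f\langle b(t)\rangle\equiv(p_{m-1}s_{m-1}d_it)_l\equiv(d_it)_l.\]
Applying $f$ to $e$ gives the required term.
\end{proof}

\section{Making weighted polynomials into a category with attributes}\label{sec:poly}

Let $\CC$ be an elementary topos, $M$ a monoid in $\CC$, and $V$ an object with a family $\El(a)$ indexed by $a:V$. We define a category with attributes $\Poly(\CC,M,V)$. For $M=1$ it is the polynomial model of \cite{Gle15,CH26}.

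\subsection{Contexts, types and terms}

A \emph{context} $\Gamma$ consists of an object $\Gamma^\circ$, its \emph{forward part}, and a family $\Gamma^\bullet(\gamma)$ over it, its \emph{backward part}. A morphism $f:\Delta\to\Gamma$ consists of maps:
\[f^\circ:\Delta^\circ\to\Gamma^\circ\qquad\qquad f^\bullet_\delta:\Gamma^\bullet(f^\circ\delta)\to M\times\Delta^\bullet(\delta).\]
We call the component in $M$ the \emph{weight}. Composition multiplies weights: if $f^\bullet q=(m,q')$ and $g^\bullet q'=(m',q'')$, then $(fg)^\bullet q=(mm',q'')$. Identities have weight $1$, and the context $(1,0)$ is terminal.

A \emph{family} $A$ over $\Gamma$ consists of families $A^\circ(\gamma)$ and $A^\bullet(\gamma,a)$, where $a:A^\circ(\gamma)$. We put:
\[\Gamma.A:=\big(\Sigma_{\gamma}A^\circ(\gamma),\ \Gamma^\bullet(\gamma)+A^\bullet(\gamma,a)\big)\]
and we let $\Gamma.A\to\Gamma$ be the evident projection, with weight $1$. A \emph{section} $a$ of $A$ is a section of this projection. It amounts to:
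\[a^\circ(\gamma):A^\circ(\gamma)\qquad\qquad a^\bullet_\gamma:A^\bullet(\gamma,a^\circ\gamma)\to M\times\Gamma^\bullet(\gamma).\]
Families are reindexed along $f$ by means of $f^\circ$ alone. The lifts of $f:\Delta\to\Gamma$ to $\Gamma.A$ correspond to the sections of $A[f]$, so the projections are stable under pullback.

Let $P_V:=\Sigma_{a:V}(\El(a)\to V)$. A \emph{type} over $\Gamma$ is a map $\Gamma^\circ\to P_V$, or equivalently a section of the constant family $(P_V,0)$. Through $\El$ it determines a family, whose sections are its \emph{terms}. This completes the definition of $\Poly(\CC,M,V)$.

Given a family $A$ over $\Gamma$ and a family $B$ over $\Gamma.A$, we define a family $\Pi(A,B)$ over $\Gamma$. We omit $\gamma$ and write $*$ for the element of $1$:
\begin{equation}\label{pi}
\begin{aligned}
\Pi(A,B)^\circ&:=\Pi_{a:A^\circ}\Sigma_{b:B^\circ(a)}\big(B^\bullet(a,b)\to1+M\times A^\bullet(a)\big)\\
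\Pi(A,B)^\bullet(f)&:=\Sigma_{a:A^\circ}\Sigma_{q:B^\bullet(a,f_1a)}\,[f_2\,a\,q=*].
\end{aligned}
\end{equation}
Here $f_1$ and $f_2$ are the two components of $f$. The family $[z=*]$ is $1$ on the first summand and $0$ on the second.

\begin{lem}\label{pilemma}
The sections of $B$ over $\Gamma.A$ are in bijection with the sections of $\Pi(A,B)$ over $\Gamma$, naturally in $\Gamma$.
\end{lem}

\begin{proof}
The backward part of a section of $B$ is a map $B^\bullet\to M\times\Gamma^\bullet+M\times A^\bullet$. This is the same as a map $j:B^\bullet\to1+M\times A^\bullet$ together with a map $j^{-1}(*)\to M\times\Gamma^\bullet$. Substitution along a morphism into $\Gamma$ leaves $j$ unchanged, and acts on the second map as it does on the backward part of any section.
\end{proof}

\subsection{Generic contexts}

The next lemma lets us interpret a rule by treating a single instance, as in \cite{LW15}.

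\begin{lem}\label{generic}
Suppose that the types occurring in a premise list have been interpreted in $\Poly(\CC,M,V)$, compatibly with substitution. Then there is a context $\Theta$ with an instance of the list from which every instance, in every context $\Gamma$, arises by substitution along a unique morphism $\Gamma\to\Theta$.

The object $\Theta^\circ$ is built from $V$, $M$ and pullbacks of $\El$ and of $[z=*]$ by $\Sigma$, $\Pi$ and finite sums. The family $\Theta^\bullet$ is built from pullbacks of $\El$ and of $[z=*]$ by $\Sigma$ and finite sums.
\end{lem}

\begin{proof}
For the empty list we take $(1,0)$. Suppose that $\Theta$ represents a list, and add a premise with bound variables of types $A_1,\dots,A_m$. These are interpreted at the generic instance. Let $C$ be $(P_V,0)$ if the premise introduces a type, and the interpretation of its type $A$ otherwise. By Lemma~\ref{pilemma}, the longer list is represented by $\Theta.\Pi(A_1,\dots\Pi(A_m,C)\dots)$. The last two claims follow by inspecting \eqref{pi}.
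\end{proof}

\begin{defi}
Suppose that the rules preceding a given rule have been interpreted, and let $\Theta$ represent its premises. The \textbf{solution object} of the rule is $\Theta^\circ\to P_V$ if the rule introduces a type. If it introduces a term of type $A$, the solution object is:
\[\Pi_{\theta:\Theta^\circ}\Sigma_{a:A^\circ(\theta)}\big(A^\bullet(\theta,a)\to M\times\Theta^\bullet(\theta)\big).\]
\end{defi}

By Lemma~\ref{generic}, the operations that interpret a rule correspond to the global elements of its solution object.

\begin{rem}\label{functorial}
Call a functor $\Phi:\CC\to\CC'$ \emph{admissible} if it preserves finite limits, finite sums and dependent products. Together with a monoid morphism $\rho:\Phi M\to M'$, it induces a morphism of categories with attributes:
\[\Poly(\CC,M,V)\to\Poly(\CC',M',\Phi V)\]
which applies $\Phi$ to everything and then $\rho$ to the weights. If $\rho$ is the identity, this morphism also preserves \eqref{pi}. By induction on the rules, it then preserves generic contexts and solution objects, so it carries each model of a finite axiomatic theory to a model. For a general $\rho$ it does not preserve \eqref{pi}.
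\end{rem}

\section{A homotopical obstruction to the coherence statements}\label{sec:obstruction}

\subsection{Partially coherent involutions}

Let $E_k$ be the $k$-skeleton of the nerve of the indiscrete groupoid on the set $G$. It is a $k$-sphere on which $G$ acts freely. Let $e_0$ be a vertex. The contraction of the groupoid onto $e_0$ gives compatible maps:
\begin{equation}\label{contraction}
h:E_k\times\Delta^1\to E_{k+1}
\end{equation}
which are homotopies from the constant map at $e_0$ to the inclusion.

Let $n\geq3$. Let $B_n:=E_n/G$, a real projective space, and write $\widetilde B_n$ for $E_n$ regarded as a double cover of $B_n$. Let $u$ be the non-zero element of $H^n(\widetilde B_n)$. Principal bundles for the simplicial group $K(\FF,n-1)$ are classified by $H^n$ \cite{May67}. Let $X_n\to\widetilde B_n$ be the one with class $u$. We regard $X_n$ as a Kan fibration over $B_n$.

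\begin{lem}\label{cocycle}
There is a map $\chi:E_{n-1}\times X_n\to X_n$ covering $\tau:\widetilde B_n\to\widetilde B_n$ and such that $\chi(\tau e,\chi(e,x))=x$.
\end{lem}

\begin{proof}
The quotient $Q:=(\widetilde B_n\times E_{n-1})/G$ is a bundle with fibre the $n$-sphere $\widetilde B_n$ over $E_{n-1}/G$, which has dimension $n-1$. By the Serre spectral sequence, $u$ extends to a class on $Q$. Pull the corresponding principal bundle back to $\widetilde B_n\times E_{n-1}$. The result has an involution covering the diagonal action. Its class restricts to $u$ on $\widetilde B_n\times\{e_0\}$, so it is $u\times1$ by the K\"unneth formula. Hence the bundle is isomorphic to $X_n\times E_{n-1}$, where the involution takes the form $(x,e)\mapsto(\chi(e,x),\tau e)$.
\end{proof}

Let $\psi:=\chi(\tau e_0,-)$, an automorphism of $X_n$ covering $\tau$. In the slice over $B_n$, consider the object:
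\[L_n:=1+G+X_n\]
with the following product. The element $*$ of $1$ is absorbing, and $G$ has its own product. For $x:X_n$ and $m:G+X_n$ we put $1\cdot x:=x$, $\tau\cdot x:=\psi(x)$ and $x\cdot m:=x$. The bar formulas \eqref{barfaces} define maps $d_i:L_n^{m+1}\to L_n^m$, and these send $G^m\times X_n$ to $G^{m-1}\times X_n$.

\begin{lem}\label{obstruction}
There is no semisimplicial object $Y$ over $B_n$, truncated at level $n+1$, with weak equivalences $w_m:Y_m\to G^m\times X_n$ over $B_n$ such that $w_{m-1}d_i$ and $d_iw_m$ are homotopic over $B_n$ for all $m$ and $i$.
\end{lem}

\begin{proof}
Suppose that there is one. Let $C_m:=G^m\times\widetilde B_n$, with the faces given by the bar formulas. This is the \v Cech nerve of $\widetilde B_n\to B_n$, which we truncate at level $n+1$. Composing $w_m$ with the projection gives $q_m:Y_m\to C_m$.

Since $C_m$ is a covering of $B_n$, a homotopy over $B_n$ with values in $C_m$ is constant. Hence the maps $q_m$ commute strictly with the faces, and the given homotopies lie over $C_{m-1}$. Each face of $G^m\times X_n$ is a pullback of the corresponding face of $C_m$, because $\psi$ is an automorphism covering $\tau$. Therefore every naturality square of $q$ is a homotopy pullback.

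Write $\|\cdot\|$ for the homotopy colimit, which here is the truncated fat realisation. By Puppe's theorem \cite{Pup74}, if all naturality squares of a map of diagrams are homotopy pullbacks, then each component is a homotopy pullback of the map between the homotopy colimits. So $X_n\to\widetilde B_n=C_0$ is a homotopy pullback of $\|Y\|\to\|C\|$. The space $\|C\|$ is connected, so the latter map has homotopy fibre $K(\FF,n-1)$. As $\FF$ has no non-trivial automorphisms, this map is classified by an element of $H^n(\|C\|)$, which restricts to $u$ on $C_0$.

The map $\|C\|\to B_n$ is a fibre bundle. Its fibre is the $(n+1)$-skeleton of the fat realisation of the \v Cech nerve of a two-element set. That realisation is contractible, so the fibre is $n$-connected and $H^n(B_n)\cong H^n(\|C\|)$. Thus $u$ is pulled back from $B_n$. But $H^n(B_n)$ is generated by the $n$-th power of a class of degree one, and $H^1(\widetilde B_n)=0$. Hence $u=0$, a contradiction.
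\end{proof}

\subsection{Refuting the coherence statements}

Let $U$ be the universe of Kan fibrations whose fibres are smaller than some inaccessible cardinal \cite{KL21}, regarded as a constant object over $B_n$. Let $F$ be any monoid over $B_n$. In this subsection we are given an \emph{arbitrary} model of $\ATT$ on $\Poly(\sSet/B_n,F,U)$.

\begin{lem}\label{standard}
Let $A$ be a type over $\Gamma$ and $B$ a type over $\Gamma.A$.
\begin{enumerate}
\item The forward part of the identity type of $A$ is fibrewise equivalent to $\Path_{A^\circ}(x,y)$.
\item The forward part of the pairing is a weak equivalence from $\Sigma_{a:A^\circ}B^\circ(a)$ to the forward part of the dependent sum of $A$ and $B$.
\end{enumerate}
\end{lem}

\begin{proof}
A small Kan fibration $C$ over the forward part of a context gives a type $(C,0)$, whose terms are exactly the sections of $C$. So we may use it as a motive.

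(1) Let $I(x,y)$ be the forward part of the identity type. We apply the eliminator to the motive of paths from $(x,\refl^\circ x)$ to $(y,p)$ in $\Sigma_yI(x,y)$, with the constant path as base case. This shows that $\Sigma_yI(x,y)$ is fibrewise contractible. So is $\Sigma_y\Path(x,y)$. Hence the map $\Path(x,y)\to I(x,y)$ that transports $\refl^\circ x$ is a fibrewise equivalence.

(2) Elimination into the homotopy fibres of the pairing gives a right homotopy inverse. Elimination into the constant motive $\Sigma_aB^\circ(a)$ gives a map that is a left homotopy inverse, by the computation axiom and (1).
\end{proof}

We say that two objects with a binary operation are \emph{equivalent as magmas} if there is a homotopy equivalence between them that preserves the operation up to homotopy. We equip $\End^\circ$ with the forward part of the term $t_0\circ t_1$.

\begin{prop}\label{refutation}
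If $\End^\circ$ and $L_n$ are equivalent as magmas over $B_n$, then the type $\Coh_{n+1}$ has no term in the model.
\end{prop}

\begin{proof}
Suppose that it has one. By Lemma~\ref{standard}(2), applied repeatedly, we obtain a section of $(\Xi_{n+1}^+)^\circ\to B_n$. Along this section we pull back the forward parts of the telescopes $Y_m$, of their faces, and of the maps $p_m$. We get a semisimplicial object $Y$ over $B_n$, truncated at level $n+1$, and maps $p_m:Y_m\to(\End^\circ)^{m+1}$.

The map $p_0$ is the identity. For $m\geq1$, Lemma~\ref{standard} shows that $Y_m$ is equivalent to:
\[\Sigma_{r:\partial_m^\circ}\Sigma_{t:(\End^\circ)^{m+1}}\Path(\mu_m\,t,\langle r\rangle).\]
By the computation axiom for $\Sigma$, the map $p_m$ corresponds to the projection onto $t$. This projection is a weak equivalence, because $r\mapsto\langle r\rangle$ is one. The components \eqref{facecondition} of the section give, by Lemma~\ref{standard}(1), homotopies over $B_n$ between $d_ip_m$ and $p_{m-1}d_i$.

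Composing with the equivalence of magmas, we get weak equivalences $Y_m\to L_n^{m+1}$ that commute with the faces up to homotopy over $B_n$. The subobjects $G^m\times X_n$ are unions of connected components and are preserved by the faces. Hence their preimages form a semisimplicial subobject of $Y$. This contradicts Lemma~\ref{obstruction}.
\end{proof}

\section{A model of Martin-L\"of type theory}\label{sec:model}

We fix $N$, and inaccessible cardinals $\kappa_0<\dots<\kappa_N<\kappa$. From now on $\sSet$ consists of the simplicial sets of size less than $\kappa$. Let $U_0\subset\dots\subset U_N$ be the Hofmann--Streicher universes of Kan fibrations with $\kappa_i$-small fibres. They are Kan complexes, and $U_i$ has a code in $U_{i+1}$. They have codes for finite sets, for the set of natural numbers, and for $\Sigma$, $\Pi$, $+$ and path types, all commuting with the inclusions \cite{KL21,GSS22}.

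\subsection{Sheaves over a filter product}

Let $\DD$ be the category whose objects are the sequences $(Z_n)_{n\geq3}$ with $Z_n$ in $\sSet/B_n$. Its morphisms are the sequences of morphisms defined for all large $n$, two such sequences being identified if they agree for all large $n$. It is a small elementary topos whose structure is computed componentwise. A simplicial set $K$ gives the object $(K\times B_n)_n$, which we still call $K$. We put $\II:=\Delta^1$ and $X:=(X_n)_n$.

Let $\EE$ be the topos of sheaves on $\DD$ for the topology of finite sums, i.e.\ of the presheaves that turn finite sums into products. The Yoneda embedding $\DD\to\EE$ is fully faithful and admissible. We regard it as an inclusion, and call the objects of $\DD$ \emph{representable}.

We do homotopy theory in $\EE$ by means of the following known construction. Suppose that a Grothendieck topos has an object $\II$ and a subobject $\Cof$ of its subobject classifier such that:
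\begin{itemize}
\item[(a)] $\II$ has two disjoint points $0,1$ and two connections, and $2^\II\cong2$;
\item[(b)] $\Cof$ contains $i=0$ and $i=1$, and is closed under disjunction, dependent conjunction and universal quantification over $\II$;
\item[(c)] the functor $(-)^\II$ has a right adjoint.
\end{itemize}
A \emph{fibration} is a family with a composition structure in the sense of \cite{CCHM18,OP18}. An \emph{extension structure} on a family extends to total elements, naturally, the partial elements whose domain is in $\Cof$.

\begin{thm}[{\cite{OP18,LOPS18,CHS22,GSS22}}]\label{cubical}
Under these assumptions, the fibrations over arbitrary objects model type theory with $\Sigma$, $\Pi$, finite sums, path types and function extensionality. They have identity types $\Id$, with a strict computation rule, that are equivalent to the path types. A family has an extension structure if and only if it is a fibration with contractible fibres.

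For sufficiently large inaccessible cardinals $\lambda_0<\lambda_1<\cdots$, there is a cumulative chain $\UU_0\subset\UU_1\subset\cdots$ of fibrant univalent universes, where $\UU_i$ classifies the $\lambda_i$-small fibrations and the type formers commute with the inclusions.
\end{thm}

The first part is in \cite{OP18}. The remaining axiom of that paper, strictness, holds for the cumulative universes that \cite{GSS22} constructs in every Grothendieck topos. The classifier of fibrations of \cite{LOPS18} is a pullback formed from such a universe and the right adjoint in (c), so it exists in any such topos. It is fibrant and univalent by glueing \cite{CCHM18,OP18,CHS22}.

In $\EE$, we let $\Cof(Z)$, for $Z$ representable, consist of the finite unions, formed in $\EE$, of representable subobjects of $Z$.

\begin{lem}
The assumptions \textup{(a)--(c)} hold in $\EE$. Every sequence of Kan fibrations is a fibration in $\EE$.
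\end{lem}

\begin{proof}
The given subobjects are stable under pullback and local for finite sums, so $\Cof$ is a subobject of the classifier. Assumption (a) holds in $\DD$ and is preserved by the embedding.

The endofunctors $-\times\II$ and $(-)^\II$ of $\DD$ are adjoint. Both preserve finite sums, the second because $\Delta^1$ is connected. Exponentiation by $\II$ in $\EE$ is precomposition with the first. Hence precomposition with the second is its right adjoint, and (c) holds.

In (b) only the last clause is not immediate. For $\phi\subseteq Z\times\II$, the subobject $\forall\phi$ is the pullback of $\phi^\II$ along the unit $Z\to(Z\times\II)^\II$. The functor $(-)^\II$ preserves representable objects, and it preserves unions by (c). So $\forall\phi$ is in $\Cof$ if $\phi$ is.

Finally, a Kan fibration has a composition operation for all monomorphisms, because the generic composition problem is a lifting problem against an anodyne map. So a sequence of Kan fibrations has such an operation in $\DD$. Consider a composition problem in $\EE$ at a representable $Z$, whose partial path is defined on the union $\phi$ of representable subobjects $Z_1,\dots,Z_m$. The partial path extends uniquely to the union $\overline\phi$ of the $Z_l$ formed in $\DD$, and we apply the operation of $\DD$. This is natural in $Z$, since $\overline\phi$ depends only on $\phi$ and is stable under pullback.
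\end{proof}

We choose $\lambda_0$ so large that the representable objects are small, as well as the objects $M$ and $\Nat$ constructed below, which do not depend on this choice. For $i\leq N$ we put:
\[V_i:=\Sigma_{a:U_i}\Sigma_{A:\UU_i}\big(A\simeq\El(a)\big)\qquad\qquad\El(a,A,e):=A.\]
A fibration classified by $V_i$ need not be representable, but it comes with an equivalence to a pullback of a representable one.

\begin{lem}\label{universes}
The object $V_i$ is fibrant, and the projection $V_i\to U_i$ is an equivalence. The chain $V_0\subset\dots\subset V_N$ has codes for $0$, $1$, $\Sigma$, $\Pi$, $+$ and $\Id$ that commute with the inclusions, and $V_i$ has a code in $V_{i+1}$.
\end{lem}

\begin{proof}
We argue in the type theory of Theorem~\ref{cubical}. The fibres of the projection are contractible by univalence. Given $(a,A,e):V_i$ and a family $x\mapsto(b_x,B_x,e_x)$ over $A$, the code of the product consists of the $\Pi$-code of $a$ and $z\mapsto b_{e^{-1}z}$, of the type $\Pi_{x:A}B_x$, and of the induced equivalence. Here we use that the embedding preserves dependent products. The other type formers are treated in the same way, with the path code serving for $\Id$. The formulas do not depend on $i$. Finally, $V_i$ lies in $\UU_{i+1}$ and is equivalent to $U_i$, which has a code in $U_{i+1}$.
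\end{proof}

\subsection{Making the involution strict}

Let $E_\delta$ be the representable object $(E_{n-1}\times B_n)_n$. Every $E_k$ maps into it. Let $E_\omega$ be the colimit of the objects $E_k$, formed in $\EE$. Lemma~\ref{cocycle} gives $\chi:E_\delta\times X\to X$, and we restrict it to $E_\omega$. On both $X^{E_\delta}$ and $X^{E_\omega}$ the formula:
\[(\tau f)(e):=\chi(\tau e,f(\tau e))\]
defines a strict action of $G$.

For any $G$-object $Y$, the sum $G+Y$ is a monoid: it extends the product of $G$ by letting $g\cdot y$ be the action and $y\cdot m:=y$. Hence we have monoids and a morphism between them, given by restriction:
\[F:=G+X^{E_\delta}\xrightarrow{\ \rho\ }M:=G+X^{E_\omega}.\]
The monoid $F$ is representable, by a sequence of monoids $F_n$ over $B_n$. We give $1+M$ the product for which $*$ is absorbing, and we put $L:=(L_n)_n$.

\begin{lem}\label{monoid}
\begin{enumerate}
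\item The monoid $M$ has a code in $V_0$, and $1+M$ and $L$ are equivalent as magmas.
\item Every map from a representable object to $M$ factors through $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The object $X^{E_\omega}$ is fibrant, with composition defined pointwise. The maps \eqref{contraction} give a contraction $E_\omega\times\II\to E_\omega$. So evaluation at $e_0$ is a homotopy equivalence $X^{E_\omega}\to X$. This provides the code, and an equivalence $1+M\to L$. It preserves the products strictly, except for $\tau\cdot f$. There we have $(\tau f)(e_0)=\psi(f(\tau e_0))$, which is joined to $\psi(f(e_0))$ by means of the edge between $e_0$ and $\tau e_0$.

(2) A map from a representable object to a finite sum splits its domain into representable summands. So it suffices to lift a map $Z\to X^{E_\omega}$. This is a compatible family of morphisms $f_k:Z\times E_k\to X$ of $\DD$. We choose representatives $f_{k,n}$ and an increasing sequence $n_k\geq k+3$ such that, for $n\geq n_k$, the map $f_{k,n}$ is defined and extends $f_{k-1,n}$.

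For $n\geq n_1$, let $k(n)$ be the largest $k$ with $n_{k+1}\leq n$. By means of $f_{k(n)+1,n}$ and \eqref{contraction}, the map $f_{k(n),n}$ is homotopic over $B_n$ to a map that does not depend on its second argument. The latter extends to $Z_n\times E_{n-1}$. As $X_n\to B_n$ is a Kan fibration, $f_{k(n),n}$ extends as well. Since $k(n)$ tends to infinity, these extensions form a morphism $Z\times E_\delta\to X$ that restricts to every $f_k$.
\end{proof}

\subsection{Natural numbers}

Let $\mathbb N^*$ be the natural numbers object of $\DD$. It is not a natural numbers object of $\EE$. It has an eliminator for the families classified by $U_N$, since the generic instance of that eliminator is representable. We need a strict eliminator for the families classified by $V_N$.

Consider the objects $Y$ over $\mathbb N^*$ that are equipped with a zero and a successor, lying over those of $\mathbb N^*$, and with an extension structure on $Y\to\mathbb N^*$. They are the algebras for an accessible pointed endofunctor of $\EE/\mathbb N^*$, so there is an initial one \cite{Kel80}; cf.\ \cite{Swa18}. We call it $\Nat$. By Theorem~\ref{cubical} it is fibrant, and $\Nat\to\mathbb N^*$ is an equivalence. Thus $\Nat$ has a code in $V_0$.

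\begin{lem}\label{nat}
Let $Z$ be any object and let $D(z,x)$ be a family over $Z\times\Nat$ classified by $V_N$. Suppose that we are given $a(z):D(z,0)$ and $s(z,x):D(z,x)\to D(z,Sx)$. Then $D$ has a section $f$ with $f(z,0)=a(z)$ and $f(z,Sx)=s(z,x)(f(z,x))$.
\end{lem}

\begin{proof}
The map $\Nat\to\mathbb N^*$ is an equivalence that preserves zero and successor, and $D$ is equivalent to a family classified by $U_N$. Transferring the eliminator of $\mathbb N^*$ along these equivalences, we get a section $g$ of $D$ that satisfies the two equations up to paths. Let:
\[Q(x):=\Pi_{z:Z}\Sigma_{d:D(z,x)}\Path(d,g(z,x)).\]
The family under the product has contractible fibres, so it has an extension structure. Hence so has $Q$, pointwise in $z$.

The maps $a$ and $s$, together with the two paths, give $\Sigma_xQ(x)$ a zero and a successor over those of $\Nat$. We give $\Sigma_xQ(x)\to\mathbb N^*$ the extension structure that extends first in $\Nat$ and then in $Q$. The projection to $\Nat$ is then a morphism of algebras. By initiality it has a section that is a morphism of algebras, and the $D$-component of this section is the required $f$.
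\end{proof}

\subsection{Semantic type formers}

\begin{thm}\label{model}
The category with attributes $\Poly(\EE,M,V_N)$ is a model of $\MLTT_N$ in which $\End^\circ$ and $L$ are equivalent as magmas.
\end{thm}

\begin{proof}
By Lemmas~\ref{universes} and~\ref{monoid}, all the families below have codes. The code of $[z=*]$ is defined by cases.

\emph{Products and sums.} We interpret $\Pi$ by \eqref{pi}. Lemma~\ref{pilemma} gives its rules, including $\beta$ and $\eta$. We interpret $\Sigma$ by $(\Sigma_aB^\circ(a),A^\bullet+B^\bullet)$. Extending a context by this type is naturally isomorphic to extending it by $A$ and then by $B$, which gives its rules.

\emph{Identity types.} We interpret $a=b$ by $(\Id(a^\circ,b^\circ),0)$, with the evident reflexivity. Let $\Theta$ represent the premises $A$, $C$, $c$ of the eliminator (Lemma~\ref{generic}). The terms of $C$ over $\Theta,x,y:A,p:x=y$ are the sections of:
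\[D(\theta,x,y,p):=\Sigma_{d:C^\circ}\big(C^\bullet(d)\to M\times(\Theta^\bullet(\theta)+A^\bullet(x)+A^\bullet(y))\big).\]
This is a fibration by Lemma~\ref{generic}. The term $c$ gives an element of $D(\theta,x,x,\refl x)$, if we use the first copy of $A^\bullet(x)$. The eliminator of $\Id$ extends it to a section of $D$. Substitution along reflexivity merges the two copies of $A^\bullet(x)$ with weight $1$, so it returns $c$. We define all other instances of the eliminator by substitution from $\Theta$.

\emph{Finite types and natural numbers.} We interpret $0$, $1$, $2$ by $(0,0)$, $(1,0)$, $(1+1,0)$, with elimination by cases. We interpret $\mathbb N$ by $(\Nat,0)$. Let $\Theta$ represent the motive $C$ and the two methods of its eliminator. The terms of $C$ over $\Theta.\mathbb N$ are the sections of:
\[D(\theta,x):=\Sigma_{d:C^\circ(\theta,x)}\big(C^\bullet(\theta,x,d)\to M\times\Theta^\bullet(\theta)\big).\]
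This family is classified by $V_N$, by the last claim of Lemma~\ref{generic}. The first method is an element of $D(\theta,0)$. Substitution into the second method is a map $D(\theta,x)\to D(\theta,Sx)$. Lemma~\ref{nat} gives the eliminator and its computation rules.

\emph{Universes.} For $i<N$ we interpret the $i$-th universe by $(P_{V_i},0)$. Its terms over $\Gamma$ are the maps $\Gamma^\circ\to P_{V_i}$, and decoding is the inclusion into $P_{V_N}$. The codes are given by the formulas above. They commute with the inclusions by Lemma~\ref{universes}.

\emph{The atomic type.} We interpret $o$ by $(1,1)$. It is an h-set, since identity types have empty backward parts and $1$ is contractible. By \eqref{pi}, $\End^\circ$ is $1+M$. If $t$ is $m:M$, then $\ev(t,x)$ sends the backward element of its result to that of $x$, with weight $m$. If $t$ is $*$, it sends it to the backward part of $t$. So $t\circ t'$ is $mm'$ if $t$ and $t'$ are $m,m':M$, and it is $*$ otherwise. We conclude by Lemma~\ref{monoid}(1).
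\end{proof}

\section{Descending to simplicial sets}\label{sec:descent}

Let $\T$ be a finite weakening of $\MLTT_N$. By Theorem~\ref{model}, it has a model on $\Poly(\EE,M,V_N)$. Call a model of $\T$ \emph{faithful to $L$} if $\End^\circ$ and $L$ are equivalent as magmas in it; this one is. We make first the universe and then the monoid representable. Both steps use that $\T$ has no equations.

\subsection{Changing the universe}

\begin{prop}\label{step1}
The theory $\T$ has a model on $\Poly(\EE,M,U_N)$ that is faithful to $L$.
\end{prop}

\begin{proof}
The projection $V_N\to U_N$ is an equivalence, and the two families $\El$ are equivalent over it. By univalence, there is a path from $(U_N,\El)$ to $(V_N,\El)$ in $\Sigma_{V:\UU_{N+1}}(V\to\UU_N)$. It gives a fibration $V$ over $\II$, and a fibration $\El$ over its total space, which restrict to $U_N$ at $0$ and to $V_N$ at $1$.

Pullback along each endpoint is an admissible functor $\EE/\II\to\EE$. We construct a model of $\T$ on $\Poly(\EE/\II,M,V)$ that restricts at $1$ to the given one. Suppose that this has been done for the rules preceding some rule. By Lemma~\ref{generic}, the solution object of that rule is built from fibrations by $\Sigma$, $\Pi$ and finite sums. So it is a fibration over $\II$. By Remark~\ref{functorial}, its fibre at $1$ is the solution object in the given model, where we have a point. By filling, this point extends to a section over $\II$, which interprets the rule.

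We restrict the resulting model at $0$. Over $\II$, the object $\End^\circ$ is a fibration with a binary operation. So its two end fibres are equivalent as magmas.
\end{proof}

\subsection{Changing the monoid}

\begin{prop}\label{step2}
The theory $\T$ has a model on $\Poly(\DD,F,U_N)$ that is faithful to $L$.
\end{prop}

\begin{proof}
The Yoneda embedding and $\rho$ induce a morphism of categories with attributes:
\[\Phi:\Poly(\DD,F,U_N)\to\Poly(\EE,M,U_N).\]
We give the target the model of Proposition~\ref{step1}. We construct a model on the source whose operations are preserved by $\Phi$.

Suppose that this has been done for the rules preceding some rule, and let $\Theta$ represent its premises in the source. The image of the generic instance is an instance in the context $\Phi\Theta$. We apply to it the operation of the target.

If the result is a type, it is a map between the representable objects $\Theta^\circ$ and $P_{U_N}$, so it is the image of a type over $\Theta$. Otherwise it is a term $a$ of $\Phi A$, where $A$ is the type prescribed by the rule in the source. Its forward part $a^\circ$ is a map between representable objects, so it comes from $\DD$. Its backward part is a map:
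\[\Sigma_{\theta:\Theta^\circ}A^\bullet(\theta,a^\circ\theta)\to M\times\Sigma_{\theta:\Theta^\circ}\Theta^\bullet(\theta)\]
over $\Theta^\circ$, with representable domain. The second component comes from $\DD$, and the first factors through $\rho$ by Lemma~\ref{monoid}(2). So $a$ is the image of a term of $A$ over $\Theta$.

In both cases the lift determines an operation on the source, by Lemma~\ref{generic}. Every instance is a substitution of the generic one, and $\Phi$ and both operations commute with substitution. Hence $\Phi$ preserves the new operation.

At the end, $\Phi$ preserves $\End$ and the term $t_0\circ t_1$. On forward parts $\Phi$ is the Yoneda embedding. The equivalence of magmas with $L$ consists of maps and $\II$-homotopies between representable objects, so it comes from $\DD$.
\end{proof}

\subsection{Non-conservativity result}

\begin{prop}\label{step3}
For all sufficiently large $n$, the theory $\T$ has a model on $\Poly(\sSet/B_n,F_n,U_N)$ in which $\End^\circ$ and $L_n$ are equivalent as magmas.
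\end{prop}

\begin{proof}
Limits, sums and dependent products in $\DD$ are computed componentwise. Suppose that, in the model of Proposition~\ref{step2}, the rules preceding some rule are represented by interpretations at all large $n$. Then the solution object of that rule is represented by the sequence of their solution objects. Its global element is represented by global elements for all large $n$. There are finitely many rules, so we obtain a model of $\T$ for all large $n$.

The equivalence of magmas consists of finitely many morphisms of $\DD$ subject to finitely many equations. So it too is given at all large $n$.
\end{proof}

By Proposition~\ref{refutation}, the model of Proposition~\ref{step3} has no term of type $\Coh_{n+1}$. By soundness, neither has $\T$. Since $N$ was arbitrary, this and Proposition~\ref{provable} prove the following.

\begin{thm}[No finite axiomatisation]\label{main}
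For every $k$, the type $|\Coh_k|$ is inhabited in $\ITT$. For every finite weakening $\T$ of $\MLTT$, the type $\Coh_k$ is not inhabited in $\T$ for all sufficiently large $k$.
\end{thm}

\begin{cor}\label{nonconservativity}
Let $\mathsf S$ be any theory between $\ITT$ and $\MLTT$. Then $\mathsf S$ is not conservative over any of its finite weakenings. Conservativity already fails for closed types of $\ATT$.
\end{cor}

\begin{proof}
A finite weakening of $\mathsf S$ is a finite weakening of $\MLTT$, and $\mathsf S$ inhabits every $|\Coh_k|$.
\end{proof}

\begin{cor}
The closed types of $\ATT$ that are provable in $\ITT$ do not all follow in $\ATT$ from finitely many axiom schemes provable in $\MLTT$. In particular, for every $k$ there is an $l$ such that $\ATT$ with the axiom $\Coh_k$ does not prove $\Coh_l$.
\end{cor}

\begin{proof}
Adding such schemes to $\ATT$ as rules gives a finite weakening of $\MLTT$.
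\end{proof}

\begin{rem}
Suppose that $o$ is declared to be an h-set, as our $\MLTT$ allows. Then the types $\Coh_k$ are h-elementary, and extensional type theory proves them. By the conservativity theorem of \cite[Section 6.4]{Spa25}, so does $\ATT$ with the three rules of propositional function extensionality. So finitely many rules do suffice for all the $\Coh_k$, but only rules that go beyond the intensional theory. By Theorem~\ref{main}, the conservativity theorem of \cite{Spa25} becomes false if those three rules are replaced by any finite list of rules derivable in $\MLTT$.
\end{rem}

\section{Inference rules for axiomatic type theory}\label{sec:rules}

Besides $o:\type$, the theory $\ATT$ has the following rules. The ambient context is omitted, and each rule also has the premises that declare its metavariables. The theory $\ITT$ replaces the last rule of each group by the corresponding judgemental equality.

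\medskip\noindent\textbf{Identity types.} For $A:\type$, $a,b:A$, $p:a=b$, a motive $\judge{x,y:A,q:x=y}{C(x,y,q):\type}$ and $\judge{x:A}{c(x):C(x,x,\refl(x))}$:
\[a=b:\type\qquad\refl(a):a=a\qquad\mathsf J(c,a,b,p):C(a,b,p)\]
\[\mathsf H(c,a):\mathsf J(c,a,a,\refl(a))=c(a).\]

\noindent\textbf{Dependent product types.} For $A:\type$, $\judge{x:A}{B(x):\type}$, $\judge{x:A}{b(x):B(x)}$, $f:\Pi_{x:A}B(x)$ and $a:A$:
\[\Pi_{x:A}B(x):\type\qquad\lambda x.b(x):\Pi_{x:A}B(x)\qquad\ev(f,a):B(a)\]
\[\beta(b,a):\ev(\lambda x.b(x),a)=b(a).\]

\noindent\textbf{Dependent sum types.} For $A$ and $B$ as above, $a:A$, $b:B(a)$, $z:\Sigma_{x:A}B(x)$, a motive $\judge{w:\Sigma_{x:A}B(x)}{C(w):\type}$ and $\judge{x:A,y:B(x)}{c(x,y):C(\langle x,y\rangle)}$:
\[\Sigma_{x:A}B(x):\type\qquad\langle a,b\rangle:\Sigma_{x:A}B(x)\qquad\mathsf{split}(c,z):C(z)\]
\[\sigma(c,a,b):\mathsf{split}(c,\langle a,b\rangle)=c(a,b).\]

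\section{Conclusion}

We asked whether Martin-L\"of's intensional type theory can be presented by finitely many axioms in place of its computation rules, and we showed that it cannot. The computation rule for functions, applied under binders, provides an infinite tower of coherences. A finite list of its propositional consequences reaches only finitely many levels of that tower, even with induction and universes. A finite theory of computation axioms that proves all intensional theorems must therefore assume something that the intensional theory does not prove, such as function extensionality.

The argument has limits. It gives no bound on the least $k$ for which $\Coh_k$ fails in a given theory, and it would be interesting to have one in terms of the size of the rules. It covers finitely many rules involving any number of universes, but not infinite families of rules indexed by all universe levels, and we have not treated W-types. It says nothing against conservativity in the presence of function extensionality, which polynomial models refute.

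Finally, the transport in Proposition~\ref{step1} weakens all the computation rules at once. One may ask whether the theorem persists when the rules for identity types and dependent sums stay judgemental, and only the one for functions becomes an axiom.

\begin{thebibliography}{LOPS18}

\bibitem[ACKS23]{ACKS23} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and applications. \emph{Math. Structures Comput. Sci.} 33, 2023.

\bibitem[Bar84]{Bar84} H.~Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, revised edition, 1984.

\bibitem[BB21]{BB21} B.~van den Berg and M.~den Besten. Quadratic type checking for objective type theory. arXiv:2102.00905, 2021.

\bibitem[BHL20]{BHL20} A.~Bauer, P.~Haselwarter and P.~LeF.~Lumsdaine. A general definition of dependent type theories. arXiv:2009.05539, 2020.

\bibitem[Boc20]{Boc20} R.~Bocquet. Coherence of strict equalities in dependent type theories. arXiv:2010.14166, 2020.

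\bibitem[Boc23]{Boc23} R.~Bocquet. Towards coherence theorems for equational extensions of type theories. arXiv:2304.10343, 2023.

\bibitem[BV73]{BV73} J.~M.~Boardman and R.~M.~Vogt. \emph{Homotopy Invariant Algebraic Structures on Topological Spaces}. Lecture Notes in Math. 347, Springer, 1973.

\bibitem[BW19]{BW19} S.~Boulier and T.~Winterhalter. Weak type theory is rather strong. Abstract, TYPES 2019.

\bibitem[CCHM18]{CCHM18} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory: a constructive interpretation of the univalence axiom. In \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem[CH26]{CH26} E.~Cavallo and J.~H\"ofer. Univalence without function extensionality. In \emph{MFPS 2026}. arXiv:2605.00812.

\bibitem[Che25]{Che25} E.~M.~Cherradi. Internal languages of locally cartesian closed $(\infty,1)$-categories. arXiv:2509.03371, 2025.

\bibitem[CHS22]{CHS22} T.~Coquand, S.~Huber and C.~Sattler. Canonicity and homotopy canonicity for cubical type theory. \emph{Log. Methods Comput. Sci.} 18(1), 2022.

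\bibitem[Coo78]{Coo78} G.~Cooke. Replacing homotopy actions by topological actions. \emph{Trans. Amer. Math. Soc.} 237, 1978.

\bibitem[Gle15]{Gle15} T.~von Glehn. \emph{Polynomials and Models of Type Theory}. PhD thesis, University of Cambridge, 2015.

\bibitem[GSS22]{GSS22} D.~Gratzer, M.~Shulman and J.~Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012, 2022.

\bibitem[Hof95]{Hof95} M.~Hofmann. Conservativity of equality reflection over intensional type theory. In \emph{TYPES 1995}, LNCS 1158, Springer.

\bibitem[Hof97]{Hof97} M.~Hofmann. Syntax and semantics of dependent types. In \emph{Semantics and Logics of Computation}. Cambridge University Press, 1997.

\bibitem[Hyl02]{Hyl02} J.~M.~E.~Hyland. Proof theory in the abstract. \emph{Ann. Pure Appl. Logic} 114, 2002.

\bibitem[Kel80]{Kel80} G.~M.~Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bull. Austral. Math. Soc.} 22, 1980.

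\bibitem[KL21]{KL21} K.~Kapulkin and P.~LeF.~Lumsdaine. The simplicial model of Univalent Foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem[KLi25]{KLi25} K.~Kapulkin and Y.~Li. Extensional concepts in intensional type theory, revisited. \emph{Theoret. Comput. Sci.}, 2025.

\bibitem[LOPS18]{LOPS18} D.~Licata, I.~Orton, A.~Pitts and B.~Spitters. Internal universes in models of homotopy type theory. In \emph{FSCD 2018}, LIPIcs 108, 2018.

\bibitem[LW15]{LW15} P.~LeF.~Lumsdaine and M.~Warren. The local universes model: an overlooked coherence construction for dependent type theories. \emph{ACM Trans. Comput. Log.} 16, 2015.

\bibitem[May67]{May67} J.~P.~May. \emph{Simplicial Objects in Algebraic Topology}. Van Nostrand, 1967.

\bibitem[MG18]{MG18} S.~Moss and T.~von Glehn. Dialectica models of type theory. In \emph{LICS 2018}.

\bibitem[OP18]{OP18} I.~Orton and A.~Pitts. Axioms for modelling cubical type theory in a topos. \emph{Log. Methods Comput. Sci.} 14(4), 2018.

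\bibitem[Pet26]{Pet26} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708, 2026.

\bibitem[Pup74]{Pup74} V.~Puppe. A remark on ``homotopy fibrations''. \emph{Manuscripta Math.} 12, 1974.

\bibitem[Ras25]{Ras25} N.~Rasekh. Non-standard models of homotopy type theory. arXiv:2508.07736, 2025.

\bibitem[Spa25]{Spa25} M.~Spadetto. Relating homotopy equivalences to conservativity in dependent type theories with computation axioms. \emph{Log. Methods Comput. Sci.} 21(3):32, 2025.

\bibitem[Squ87]{Squ87} C.~Squier. Word problems and a homological finiteness condition for monoids. \emph{J. Pure Appl. Algebra} 49, 1987.

\bibitem[Sta63]{Sta63} J.~Stasheff. Homotopy associativity of $H$-spaces I. \emph{Trans. Amer. Math. Soc.} 108, 1963.

\bibitem[Swa18]{Swa18} A.~Swan. W-types with reductions and the small object argument. arXiv:1802.07588, 2018.

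\bibitem[Uem23]{Uem23} T.~Uemura. A general framework for the semantics of type theory. \emph{Math. Structures Comput. Sci.} 33, 2023.

\bibitem[WST19]{WST19} T.~Winterhalter, M.~Sozeau and N.~Tabareau. Eliminating reflection from type theory. In \emph{CPP 2019}.

\end{thebibliography}

\end{document}
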